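# On Solving Reachability in Planar Digraphs with Many Failures Using a Pseudoseparator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fault-tolerant reachability oracle for a digraph $G$ is a data structure that receives two vertices $s,t$ and a set $F$ of $f$ failed vertices and edges, and tells whether $G-F$ has a path from $s$ to $t$.

For planar digraphs, Italiano, Karczmarz and Parotsidis (SODA'21) gave an oracle of near-linear size and logarithmic query time for one failure. Boneh et al. (STOC'25) gave polylogarithmic labels for the same case. For two or more failures, the best query time known with near-linear space was $\tilde O(\sqrt{fn})$.

We give a deterministic oracle, built in $\tilde O(n)$ time and space, that answers a query in $\tilde O(f^3)$ time, for all $f$ at once. Each query forms a pseudoseparator of $O(f\log n)$ directed paths and keeps one marked vertex on each path. Directed cycles could force the marks to move many times. We handle them in the dual graph, where a failure acts as an insertion.

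## 1 Introduction

Let $G$ be a digraph in which a few vertices and edges may fail. We wish to preprocess $G$ so that, once the set $F$ of failures is known, we can decide whether a vertex $s$ still reaches a vertex $t$ without searching the graph again. The ideal oracle has near-linear size, and its query time is polynomial in $f=|F|$ and $\log n$.

For edge failures in undirected graphs, Pătraşcu and Thorup gave such an oracle [13]. Digraphs are harder. Van den Brand and Saranurak gave a randomized oracle for all digraphs whose query time is polynomial in $f$, but it stores about $n^2$ words [3]. When the source is fixed, linear space and constant time suffice for one failure, by dominator trees, and for two failures, by a result of Choudhary [5].

Planar digraphs admit compact oracles when nothing fails. Thorup obtained $O(n\log n)$ space and constant query time [15], and Holm, Rotenberg and Thorup reduced the space to $O(n)$ [7]. Italiano, Karczmarz and Parotsidis handled a single failure with $O(n\log n)$ space and $O(\log n)$ query time [10]. Boneh, Chechik, Golan, Mozes and Weimann handled a single failure with labels of polylogarithmic length [2].

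For more failures, the known oracles of near-linear size work with vertex separators and pay for their size. Charalampopoulos, Mozes and Tebeka answer a query, and even compute the distance, in $\tilde O(\sqrt{fn})$ time [4]. One can also treat the failures as updates to a dynamic structure. Subramanian's takes $\tilde O(n^{2/3})$ time per operation [14], and that of Diks and Sankowski takes $\tilde O(\sqrt n)$ time when the embedding is fixed [6]. Karczmarz and Włodarczyk recently gave evidence that the square-root barrier does not apply to dynamic planar reachability, with bounds that are still polynomial in $n$ [12]. To our knowledge, it was open whether near-linear space and polylogarithmic query time are possible even for two failures.

We show that they are possible for any polylogarithmic number of failures.

**Theorem 1.1 (Main Theorem).** *Given an $n$-vertex planar digraph $G$, one can deterministically build, in $\tilde O(n)$ time and space, an oracle with the following property. Given vertices $s,t$ and any set $F$ of $f\ge 1$ vertices and edges, it decides in $\tilde O(f^3)$ time whether $G-F$ has a path from $s$ to $t$.*

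The number $f$ need not be known in advance. A query may also insert arbitrary edges, in which case the time is $\tilde O(f^4)$ (Corollary 6.1).

Our separator resembles the *pseudoseparator* that Jain and Tewari introduced to solve grid reachability in small space [11]. Theirs is a separator made partly of directed edges. Among the reached edges that cross one of them, the one closest to its tail makes the others redundant. A traversal therefore stores one mark per separator edge, and updates the marks in rounds. We run a similar traversal on a pseudoseparator that depends on the query. It consists of Thorup's separator paths [15] that surround the failures, cut at the failed vertices. (Cutting a separator path at a failure is also the first step in [10] and [2].) This gives $O(f\log n)$ directed segments, and we mark the earliest reached vertex of each.

Two difficulties remain. First, a round must pass from one segment to another without exploring the large regions between them. We show that, by planarity, all but $O(\log n)$ of the relevant regions can be handled by one range query. Second, the number of rounds may be large, because a path can return to a segment again and again, each time a little earlier. We replace all these returns by a single jump to the start of the current strongly connected component. The jump stops at an edge that lies on no directed cycle of $G-F$, and such an edge lies on a directed cycle of the dual graph. Italiano, Karczmarz, Łącki and Sankowski used this duality for decremental problems [9]. Here it lets us find the edge by range queries on reachability labels of the dual graph, computed before any failure is known.

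Section 2 fixes notation and states the results that we cite. Section 3 defines the auxiliary dual digraph and implements the jump. Section 4 defines the pseudoseparator and shows how to pass between its segments. Section 5 gives the traversal and proves it correct. Section 6 deduces Theorem 1.1.

## 2 Preliminaries

The input digraph has no loops or parallel edges, though opposite edges are allowed. Hence it has $O(n)$ edges. The words *connected*, *component* and *planar* refer to the underlying undirected graph. We write $x\leadsto y$ if there is a directed walk from $x$ to $y$, possibly of length zero. We use the word RAM, and $\tilde O$ hides factors polylogarithmic in $n$. The minimum of the empty set is $+\infty$ and its maximum is $-\infty$.

**Definition 2.1.** A *rail tree* of a connected digraph $H$ is a rooted tree whose nodes are subsets of $V(H)$. The root is $V(H)$. Every node $D$ has a nonempty subset $S(D)$ that is partitioned into directed paths, called the *rails* of $D$. The children of $D$ are the vertex sets of the components of $H[D\setminus S(D)]$. We write $D_Q$ for the node of a rail $Q$.

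Three facts follow directly from the definition.

- **(R1)** The rails partition $V(H)$. The nodes that contain a given vertex of a rail $Q$ are $D_Q$ and its ancestors.
- **(R2)** Two nodes are either nested, or disjoint with no edge between them.
- **(R3)** A vertex outside a node $D$ and adjacent to $D$ lies on a rail of a proper ancestor of $D$.

**Theorem 2.2 (Thorup [15, Section 2]).** *Given a planar digraph with $m$ vertices and $O(m)$ edges, one can compute in $O(m\log m)$ time a family of connected induced subgraphs, called* slabs, *and a rail tree for each slab, such that:*

1. *every vertex lies in at most two slabs;*
2. *every directed walk is contained in some slab;*
3. *every rail tree has depth $O(\log m)$, and every node has $O(1)$ rails.*

To match this with Thorup's terminology, recall that he forms layers by alternately taking the new vertices that are reachable from the earlier layers and the new vertices that reach them. The slabs are the components of the subgraphs induced by two consecutive layers. The set $S(D)$ is the part inside $D$ of three root paths of a spanning tree whose removal halves $D$. Each of the three contributes at most two rails.

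We number the vertices of a slab $H$ from $1$ to $|V(H)|$ so that every rail is an interval, increasing in the direction of the rail. We identify vertices with their numbers. For a rail $Q$ and $x\in D_Q$, let
$$\operatorname{first}_Q(x)=\min\{q\in Q: x\leadsto q \text{ in } H[D_Q]\},\qquad \operatorname{last}_Q(x)=\max\{q\in Q: q\leadsto x \text{ in } H[D_Q]\}.$$
For $x\notin D_Q$ these values are $+\infty$ and $-\infty$, respectively. To compute $\operatorname{first}_Q$, search backwards from the vertices of $Q$ in increasing order, never revisiting a vertex. The computation of $\operatorname{last}_Q$ is symmetric. This takes $\tilde O(|V(H)|)$ time over all rails.

**Lemma 2.3 ([15]).**

(a) *If $\operatorname{first}_Q(x)\le\operatorname{last}_Q(y)$, then $x\leadsto y$ in $H[D_Q]$.*

(b) *For every directed walk $W$ from $x$ to $y$ in $H$, there is a rail $Q$ that meets $W$ such that $W$ lies in $D_Q$ and $\operatorname{first}_Q(x)\le\operatorname{last}_Q(y)$.*

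*Proof.* For (a), go from $x$ to $\operatorname{first}_Q(x)$, follow $Q$ to $\operatorname{last}_Q(y)$, and go on to $y$. For (b), let $D$ be the deepest node that contains $W$. Since $W$ lies in no child of $D$, it has a vertex $q$ on a rail $Q$ of $D$. Then $\operatorname{first}_Q(x)\le q\le\operatorname{last}_Q(y)$. ∎

The only other data structure that we need is the range tree.

**Theorem 2.4 ([1, 16]).** *For constant $d$, a set of $m$ weighted points in $d$ dimensions can be stored in $m\log^{O(1)}m$ time and space so that the following operations take $\log^{O(1)}m$ time: changing the weight of a point, and finding the minimum or maximum weight in an axis-parallel box. The points in a box can be listed in $\log^{O(1)}m$ time plus the same time per point.*

In Sections 3 to 5, $H$ is one slab with its rail tree and a fixed plane embedding, which can be found in linear time [8]. The failures form a set $F\subseteq V(H)$ of $f$ vertices.

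## 3 Auxiliary graph

For an edge $e$ of $H$, let $\ell(e)$ and $r(e)$ be the faces on its left and on its right.

**Definition 3.1.** The *auxiliary digraph* $K$ has one vertex for every face of $H$, and two vertices $v^+,v^-$ for every vertex $v$ of $H$. Its edges are

- $(\ell(e),r(e))$ for every edge $e$ of $H$;
- $(v^+,\phi)$ and $(\phi,v^-)$ for every face $\phi$ incident with $v$.

The digraph $K_F$ is obtained from $K$ by adding the edge $(v^-,v^+)$ for every $v\in F$.

Thus $K$ is the dual of $H$ with a source and a sink for each vertex of $H$. It has $O(|V(H)|)$ edges and does not depend on $F$. Every inner vertex of a walk in $K$ is a face.

### 3.1 Properties of the auxiliary digraph

Call an edge of $H-F$ *acyclic* if it lies on no directed cycle of $H-F$. The following lemma is the classical duality between directed cuts and directed cycles, in the form that we need.

**Lemma 3.2.** *An edge $e$ of $H-F$ is acyclic if and only if $r(e)\leadsto\ell(e)$ in $K_F$.*

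*Proof.* Suppose that $e$ is acyclic. Let $X$ be the set of vertices of $H-F$ that reach the tail of $e$ in $H-F$. Then $e$ leaves $X$, and every edge of $H$ that enters $X$ has its tail in $F$.

Form a multigraph on the faces, with an edge $(\ell(d),r(d))$ for each edge $d$ leaving $X$ and an edge $(r(d),\ell(d))$ for each edge $d$ entering $X$. Walk once around a face, keeping it on the left. The steps out of $X$ correspond to the outgoing edges of this face in the multigraph, and the steps into $X$ to its incoming edges. So in-degrees equal out-degrees, and $(\ell(e),r(e))$ lies on a directed cycle of the multigraph.

Edges of the first kind belong to $K$. An edge of the second kind comes from an edge $d$ with tail $v\in F$, and can be replaced by the walk $r(d),v^-,v^+,\ell(d)$ of $K_F$. Hence $r(e)\leadsto\ell(e)$ in $K_F$.

Conversely, suppose that $e$ lies on a simple directed cycle $Z$ of $H-F$. Each face lies on the left or on the right of $Z$. A walk between faces in $K_F$ makes two kinds of moves. A move from $\ell(d)$ to $r(d)$ changes sides only if $d$ is an edge of $Z$, and then it goes from left to right. A move through $v^-$ and $v^+$, with $v\in F$, does not change sides, because $Z$ avoids $v$. So no walk leads from $r(e)$ to $\ell(e)$. ∎

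**Definition 3.3.** Let $\Gamma_F$ be the digraph on $F$ that has an edge $(v,w)$, for $v\ne w$, whenever $v^+\leadsto w^-$ in $K$. A *class* is a strongly connected component of $\Gamma_F$.

**Lemma 3.4.** *Let $e$ be an edge of $H-F$ that lies on a directed cycle of $H$. Then $e$ is acyclic if and only if some class contains vertices $v,w$, possibly equal, such that $r(e)\leadsto v^-$ and $w^+\leadsto\ell(e)$ in $K$.*

*Proof.* Given such $v$ and $w$, a path from $v$ to $w$ in $\Gamma_F$ gives a walk from $v^-$ to $w^+$ in $K_F$. Hence $r(e)\leadsto\ell(e)$ in $K_F$, and $e$ is acyclic by Lemma 3.2.

Now let $e$ be acyclic, and take a walk from $r(e)$ to $\ell(e)$ in $K_F$. By Lemma 3.2 applied to the empty set of failures, this walk does not lie in $K$. Let $(v^-,v^+)$ and $(w^-,w^+)$ be the first and last added edges on it. Then $r(e)\leadsto v^-$ and $w^+\leadsto\ell(e)$ in $K$, and $v\leadsto w$ in $\Gamma_F$. Using the edge $(\ell(e),r(e))$, we also get $w^+\leadsto v^-$ in $K$. So $v$ and $w$ lie in the same class. ∎

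### 3.2 Moving backwards along a rail

The digraph $K$ need not be planar, so we cover it by planar parts. For each bit position $j$ of the vertex numbers and each $b\in\{0,1\}$, let $K_{j,b}$ be the subgraph of $K$ induced by

- all faces,
- the vertices $v^+$ for which bit $j$ of $v$ equals $b$, and
- the vertices $v^-$ for all other $v$.

Each part is planar, since it is the dual of $H$ with one extra vertex drawn at each point $v$. There are $O(\log n)$ parts. Every vertex of $K$ lies in some part. For $v\ne w$, some part contains both $w^+$ and $v^-$. A walk of $K$ lies in every part that contains its two ends.

We remove loops and parallel edges from the parts and apply Theorem 2.2 to each. The rails of all the resulting slabs are called *hubs*. A vertex of $K$ lies in $D_h$ for $O(\log^2n)$ hubs $h$. For a vertex $z$ of $H$, let $\mathcal H(z)$ be the set of hubs $h$ such that $D_h$ contains $z^+$ or $z^-$. For a class $C$ and a hub $h$, put
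$$\alpha_C(h)=\max_{v\in C}\operatorname{last}_h(v^-),\qquad \beta_C(h)=\min_{w\in C}\operatorname{first}_h(w^+).$$

**Lemma 3.5.** *Let $e$ be an edge of $H-F$ that lies on a directed cycle of $H$. Then $e$ is acyclic if and only if there are a vertex $z\in F$, with class $C$, and hubs $h,h'\in\mathcal H(z)$ such that*
$$\operatorname{first}_h(r(e))\le\alpha_C(h)\quad\text{and}\quad \beta_C(h')\le\operatorname{last}_{h'}(\ell(e)).\tag{1}$$

*Proof.* If (1) holds, Lemma 2.3(a) gives $v,w\in C$ with $r(e)\leadsto v^-$ and $w^+\leadsto\ell(e)$ in $K$. So $e$ is acyclic by Lemma 3.4.

Conversely, let $e$ be acyclic, and let $v,w\in C$ be as in Lemma 3.4. Each of the two walks lies in a slab of some part. Lemma 2.3(b) gives hubs $h$ and $h'$ with
$$\operatorname{first}_h(r(e))\le\operatorname{last}_h(v^-),\qquad \operatorname{first}_{h'}(w^+)\le\operatorname{last}_{h'}(\ell(e)).$$
These imply (1). It remains to choose the hubs so that both belong to one set $\mathcal H(z)$ with $z\in C$.

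If $v=w$, take $z=v$. Otherwise, the concatenated walk $w^+\leadsto\ell(e),\ r(e)\leadsto v^-$ lies in a single part, and hence in a single slab of that part. Choose both hubs in this slab. Since $D_{h'}$ contains $\ell(e)$ and $D_h$ contains $r(e)$, the two nodes are nested by (R2). If $D_h\subseteq D_{h'}$, both contain $v^-$, and we take $z=v$. Otherwise both contain $w^+$, and we take $z=w$. ∎

For a subpath $[p,x]$ of a rail that avoids $F$, let $\mathsf{Back}(p,x)$ be the smallest vertex of $[p,x]$ that is reachable from $x$ in $H-F$.

**Theorem 3.6.** *One can preprocess $H$ in $\tilde O(|V(H)|)$ time and space so that, given $F$, after a setup of $\tilde O(f^2+1)$ time, each value of $\mathsf{Back}$ can be found in $\tilde O(f+1)$ time.*

*Proof.* Let $u$ be the largest vertex of $[p,x-1]$ for which the rail edge $(u,u+1)$ is acyclic. All rail edges between $u+1$ and $x$ lie on cycles of $H-F$, so $x$ reaches $u+1$. If $x$ reached a vertex $y\in[p,u]$, then $u+1\leadsto x\leadsto y\leadsto u$ would close a cycle through $(u,u+1)$. Hence $\mathsf{Back}(p,x)=u+1$. If there is no such $u$, then $\mathsf{Back}(p,x)=p$. So it suffices to find $u$.

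*Preprocessing.* Compute the hubs and their values $\operatorname{first}$ and $\operatorname{last}$. Store in a sorted list the tails of the rail edges that lie on no directed cycle of $H$. For every other rail edge $e=(u,u+1)$, and every pair of hubs with $r(e)\in D_h$ and $\ell(e)\in D_{h'}$, store the point
$$\bigl(u,\ \operatorname{first}_h(r(e)),\ \operatorname{last}_{h'}(\ell(e))\bigr)$$
with weight $u$ in a range tree $R_{h,h'}$. Each edge gives $O(\log^4n)$ points. The nonempty range trees are kept in a search tree indexed by $(h,h')$.

*Setup.* For distinct $v,w\in F$, Lemma 2.3 shows that $v^+\leadsto w^-$ in $K$ exactly when $\operatorname{first}_h(v^+)\le\operatorname{last}_h(w^-)$ for some $h\in\mathcal H(v)$. So we can compute $\Gamma_F$ and its classes in $\tilde O(f^2)$ time. One scan of the sets $\mathcal H(z)$, $z\in F$, gives all finite values $\alpha_C(h)$ and $\beta_C(h)$.

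*Evaluation.* Find the largest entry of the sorted list in $[p,x-1]$. Then, for each $z\in F$ and each pair $h,h'\in\mathcal H(z)$, find the largest weight in $R_{h,h'}$ among the points that have first coordinate in $[p,x-1]$ and satisfy (1). This takes $O(f\log^4n)$ box queries. By Lemma 3.5, the largest answer is $u$. ∎

## 4 Pseudoseparators in a digraph with failures

Fix a nonempty set $T\subseteq V(H)$ of *terminals* that contains $F$, and let $\tau=|T|$.

**Definition 4.1.** A node is *open* if it contains a terminal, and *closed* otherwise. A rail is open or closed according to its node. A *segment* is a maximal subpath of an open rail that contains no vertex of $F$. The set of all segments is the *pseudoseparator* of $(T,F)$.

There are $O(\tau\log n)$ open rails. Each failure adds at most one segment, so there are $O(\tau\log n)$ segments, and we can list them in $\tilde O(\tau)$ time. Every terminal outside $F$ lies on a segment. Ancestors of open nodes are open, so by (R1) a closed node contains no vertex of an open rail.

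For a rail $Q$ and vertices $u,v\notin D_Q$, let
$$\operatorname{in}_Q(u)=\min\{\operatorname{first}_Q(x):(u,x)\in E(H),\ x\in D_Q\},$$
$$\operatorname{out}_Q(v)=\max\{\operatorname{last}_Q(y):(y,v)\in E(H),\ y\in D_Q\}.$$
We say that $Q$ *links* $u$ to $v$ if $\operatorname{in}_Q(u)\le\operatorname{out}_Q(v)$. A pair $(u,v)$ of vertices on segments is a *step* if it is an edge of $H$ or some closed rail links $u$ to $v$.

**Lemma 4.2.** *Let $u\neq v$ be vertices on segments.*

(a) *If $(u,v)$ is a step, then $u\leadsto v$ in $H-F$.*

(b) *If $H-F$ has a path from $u$ to $v$ with no inner vertex on a segment, then $(u,v)$ is a step.*

*Proof.* Both claims are clear for a single edge. If a closed rail $Q$ links $u$ to $v$, Lemma 2.3(a) gives a walk from $u$ to $v$ whose inner vertices lie in $D_Q$. This node contains no failure, which proves (a).

For (b), apply Lemma 2.3(b) to the inner part of the path, and let $Q$ be the resulting rail. The inner vertices avoid both $F$ and the segments, so they lie on closed rails. Since $Q$ contains one of them, $Q$ is closed. Therefore $u,v\notin D_Q$, and $Q$ links $u$ to $v$. ∎

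### 4.1 Passing between segments

For subpaths $I$ and $J$ of two different segments, let $\mathsf{Cross}(I,J)$ be the smallest $v\in J$ such that $(u,v)$ is a step for some $u\in I$. It is $+\infty$ if there is none. We show how to compute it in polylogarithmic time.

The contribution of one given rail is easy to find. For intervals $I,J$ disjoint from $D_Q$, let $\operatorname{best}_Q(I,J)$ be the smallest $v\in J$ to which $Q$ links some vertex of $I$. To compute it, find $\mu=\min_{u\in I}\operatorname{in}_Q(u)$, and then the smallest $v\in J$ with $\operatorname{out}_Q(v)\ge\mu$. These are two box queries on the vertices adjacent to $D_Q$. An edge enters or leaves $O(\log n)$ nodes, so the range trees for all rails have total size $\tilde O(|V(H)|)$.

The difficulty is that very many closed rails may link $I$ to $J$. We group them as follows. Halve each rail recursively down to single vertices, and call the resulting subpaths, including the rail itself, *blocks*.

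**Definition 4.3.** A *frame* is an ordered pair $(A,B)$ consisting of two different rails, or of the two halves of a block in either order.

A rail $Q$ is an *item* of the frame $(A,B)$ if $D_Q$ is disjoint from $A\cup B$, some edge goes from $A$ to $D_Q$, and some edge goes from $D_Q$ to $B$. Its *$A$-span* $[a_1,a_2]$ is the smallest interval containing the tails of the edges from $A$ to $D_Q$. Its *$B$-span* $[b_1,b_2]$ is the smallest interval containing the heads of the edges from $D_Q$ to $B$.

**Lemma 4.4.** *All frames together have $O(|V(H)|\log^2n)$ items. The items, their spans and the values $\operatorname{best}_Q(A,B)$ can be computed in $\tilde O(|V(H)|)$ time.*

*Proof.* Fix a rail $Q$ and an edge that enters $D_Q$ from a vertex $u$. Consider a frame $(A,B)$ with $u\in A$ of which $Q$ is an item. If the frame consists of two rails, then $A$ is the rail of $u$, and by (R3) $B$ is one of the $O(\log n)$ rails of the ancestors of $D_Q$. Otherwise $A$ is one of the $O(\log n)$ blocks containing $u$, and $B$ is its sibling. So there are $O(\log n)$ candidate frames. Each edge enters $O(\log n)$ nodes, and each node has $O(1)$ rails, which gives the bound.

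We test a candidate and find its spans by binary search in the sorted lists of in-neighbors and out-neighbors of $D_Q$. We then evaluate $\operatorname{best}_Q(A,B)$ as above. ∎

The next lemma is the reason for using frames.

**Lemma 4.5.** *For every frame $(A,B)$ and every integer $p$, only $O(\log n)$ items of the frame satisfy $a_1\le p<a_2$, and only $O(\log n)$ satisfy $b_1\le p<b_2$.*

*Proof.* Let $A'$ consist of the vertices of $A$ that are at most $p$, and let $A''=A\setminus A'$. If an item $Q$ satisfies $a_1\le p<a_2$, then $D_Q$ is adjacent to each of $A'$, $A''$ and $B$. These are three disjoint paths, all disjoint from $D_Q$.

Nodes of equal depth are disjoint, and each induces a connected subgraph. Three such nodes of equal depth would therefore form a $K_{3,3}$ minor together with $A'$, $A''$ and $B$. As $H$ is planar, there are at most two such nodes at each depth. The depth is $O(\log n)$ and each node has $O(1)$ rails. The second claim is symmetric. ∎

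**Theorem 4.6.** *One can preprocess $H$ in $\tilde O(|V(H)|)$ time and space so that, given $T$ and $F$, after a setup of $\tilde O(\tau^3)$ time, each value of $\mathsf{Cross}$ can be found in $\tilde O(1)$ time. The setup can be undone in $\tilde O(\tau^3)$ time.*

*Proof.* *Preprocessing.* Build the structures for $\operatorname{best}_Q$. Store every edge $(u,v)$ as a point of weight $v$ in one range tree. For every frame that has items, build a range tree in which item $Q$ is the point $(a_1,a_2,b_1,b_2)$ with weight $\operatorname{best}_Q(A,B)$. Keep search trees that locate frames and items. By Lemma 4.4, all this takes $\tilde O(|V(H)|)$ time and space.

*Setup.* Call a frame *active* if it consists of two open rails, or of the halves of a block that contains a vertex of $F$. A block of the latter kind lies on an open rail. There are $\tilde O(\tau^2)$ active frames. For every active frame and every open rail that is an item of it, change the weight of the item to $+\infty$. These are $\tilde O(\tau^3)$ operations, and we record the old weights.

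*Evaluation.* One box query accounts for the steps that are edges. It remains to find the minimum of $\operatorname{best}_Q(I,J)$ over all closed rails $Q$.

We first reduce to the case where $I\subseteq A$ and $J\subseteq B$ for an active frame $(A,B)$. If $I$ and $J$ lie on different rails, these two rails form such a frame. Otherwise, split each of $I$ and $J$ into $O(\log n)$ blocks, and treat every pair of blocks separately. Two disjoint blocks lie in different halves of the smallest block containing both. That block meets two segments of one rail, so it contains a vertex of $F$, and its halves form an active frame.

Now let $I\subseteq A$ and $J\subseteq B$. A closed node is disjoint from $A\cup B$. So a closed rail with finite $\operatorname{best}_Q(I,J)$ is an item of $(A,B)$ whose $A$-span meets $I$ and whose $B$-span meets $J$. There are two cases.

*Case 1 (the spans are contained in $I$ and $J$).* Then $\operatorname{best}_Q(I,J)=\operatorname{best}_Q(A,B)$. The minimum over all such closed items is the minimum weight in the box $I\times I\times J\times J$, since open items have weight $+\infty$.

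*Case 2 (some span is not contained in its interval).* Then either $a_1\le p<a_2$ for some $p\in\{\min I-1,\max I\}$, or $b_1\le p<b_2$ for some $p\in\{\min J-1,\max J\}$. We list the items in these four boxes. By Lemma 4.5 there are $O(\log n)$ of them. We discard the open ones and evaluate $\operatorname{best}_Q(I,J)$ for the others.

Every finite value found equals $\operatorname{best}_Q(I,J)$ for some closed rail $Q$, and the two cases cover all closed rails that contribute. So the smallest value found is the required minimum. ∎

## 5 Algorithm to solve reachability in a slab

We now describe a procedure $\mathsf{SlabReach}$. Its input is a set $T$ of terminals, a set $F\subseteq T$ of failures and a source $s\in T\setminus F$. It returns the terminals that are reachable from $s$ in $H-F$.

### 5.1 Description of the algorithm SlabReach

For each segment $\sigma$ we keep one value $\mathsf{mark}[\sigma]$. It is the earliest vertex of $\sigma$ known to be reachable from $s$, or $+\infty$ if none is known. A round first moves every mark back as far as its strongly connected component allows. It then extends the search by one step from every marked segment. We write $\sigma(x)$ for the segment containing a vertex $x$.

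**Algorithm 1:** $\mathsf{SlabReach}(H,T,F,s)$

1. List the segments, and let $k$ be their number. Run the setups of Theorems 3.6 and 4.6.
2. Set $\mathsf{mark}[\sigma]\leftarrow+\infty$ for every segment $\sigma$. Then set $\mathsf{mark}[\sigma(s)]\leftarrow s$.
3. Repeat the following round $k$ times.
   - (a) For every segment $\sigma$ with a finite mark, set
   $$\mathsf{mark}[\sigma]\leftarrow\mathsf{Back}(\min\sigma,\mathsf{mark}[\sigma]).$$
   - (b) For every ordered pair of segments $\sigma\ne\sigma'$ in which $\sigma$ has a finite mark, set
   $$\mathsf{mark}[\sigma']\leftarrow\min\bigl\{\mathsf{mark}[\sigma'],\ \mathsf{Cross}([\mathsf{mark}[\sigma],\max\sigma],\sigma')\bigr\}.$$
4. Undo the setups. Return the terminals $t\notin F$ with $\mathsf{mark}[\sigma(t)]\le t$.

### 5.2 Proof of correctness of SlabReach

**Lemma 5.1.** *Algorithm 1 returns exactly the terminals that are reachable from $s$ in $H-F$.*

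*Proof.* A segment is a directed path of $H-F$, so every vertex after a reachable vertex of a segment is reachable. By the definition of $\mathsf{Back}$ and by Lemma 4.2(a), every finite mark is reachable from $s$. Hence so is every returned terminal.

Conversely, let $\pi$ be a simple path in $H-F$ from $s$ to a terminal $t$. We define vertices $x_i,y_i$ of $\pi$ and segments $\sigma_i$, starting from $x_1=s$. Given $x_i$, let $\sigma_i=\sigma(x_i)$, and let $y_i$ be the vertex of $\sigma_i$ that $\pi$ visits last. If $y_i=t$, stop and put $m=i$. Otherwise, let $x_{i+1}$ be the next vertex of $\pi$ after $y_i$ that lies on a segment. It exists because $t$ lies on a segment.

The path does not return to $\sigma_i$ after $y_i$. So the segments $\sigma_1,\dots,\sigma_m$ are distinct, and $m\le k$. By Lemma 4.2(b), each pair $(y_i,x_{i+1})$ is a step.

Marks never increase. We prove by induction on $i\le m$ that $\mathsf{mark}[\sigma_i]\le x_i$ at the start of round $i$, and that $\mathsf{mark}[\sigma_i]\le y_i$ after part (a) of that round. Line 2 gives the first inequality for $i=1$. Assume the first inequality for some $i$, and let $z\le x_i$ be the mark of $\sigma_i$ at the start of round $i$.

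*Case 1 ($z\le y_i$).* The second inequality already holds.

*Case 2 ($y_i<z$).* In $H-F$, the vertex $z$ reaches $x_i$ along $\sigma_i$, and $x_i$ reaches $y_i$ along $\pi$. Hence $\mathsf{Back}(\min\sigma_i,z)\le y_i$, and the second inequality holds after part (a).

If $i<m$, then in part (b) the interval $[\mathsf{mark}[\sigma_i],\max\sigma_i]$ contains $y_i$. Since $(y_i,x_{i+1})$ is a step, the pair $(\sigma_i,\sigma_{i+1})$ makes $\mathsf{mark}[\sigma_{i+1}]\le x_{i+1}$. This completes the induction.

For $i=m$ we get $\mathsf{mark}[\sigma(t)]\le t$, so $t$ is returned. ∎

**Lemma 5.2.** *After preprocessing $H$ in $\tilde O(|V(H)|)$ time and space, Algorithm 1 runs in $\tilde O(\tau^3)$ time.*

*Proof.* We have $k=O(\tau\log n)$ and $f\le\tau$. Lines 1, 2 and 4 take $\tilde O(\tau^3)$ time. The rounds make at most $k^2$ calls to $\mathsf{Back}$, each taking $\tilde O(\tau)$ time by Theorem 3.6. They also make at most $k^3$ calls to $\mathsf{Cross}$, each taking $\tilde O(1)$ time by Theorem 4.6. ∎

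## 6 Solving planar digraphs

*Proof of Theorem 1.1.* Subdivide every edge of $G$ once. The result $G'$ is planar and has $O(n)$ vertices. The failure of an edge of $G$ is equivalent to the failure of its middle vertex, so we may assume that $F$ consists of vertices of $G'$.

Apply Theorem 2.2 to $G'$, and preprocess every slab as in Lemma 5.2. Each vertex lies in at most two slabs, so the total time and space are $\tilde O(n)$.

Consider a query $(s,t,F)$. If $s$ or $t$ is in $F$, answer no. Otherwise, for each of the at most two slabs $H$ that contain both $s$ and $t$, run Algorithm 1 with source $s$, failures $F\cap V(H)$ and terminals $(F\cap V(H))\cup\{s,t\}$. Answer yes if some run returns $t$.

A path of $G'-F$ is a directed walk of $G'$, so it lies in a slab. Conversely, a path in a slab that avoids $F$ is a path of $G'-F$. By Lemma 5.1 the answer is correct. Since $\tau\le f+2$, Lemma 5.2 bounds the time by $\tilde O(f^3)$. ∎

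The same oracle also supports insertions, which need not respect planarity.

**Corollary 6.1.** *Let $F$ be a set of failed vertices and edges, and let $N$ be a set of new edges between surviving vertices of $G$, with $|F|+|N|\le f$. The oracle can decide in $\tilde O(f^4)$ time whether $s$ reaches $t$ in $(G-F)+N$.*

*Proof.* As before, we work in $G'$ and assume $s,t\notin F$. Let $U$ consist of $s$, $t$ and the endpoints of the edges of $N$. For each $x\in U$ and each slab $H$ containing $x$, run Algorithm 1 with source $x$, failures $F\cap V(H)$ and terminals $(F\cup U)\cap V(H)$. These $O(f)$ runs determine which vertices of $U$ reach which others in $G-F$.

A path in $(G-F)+N$ from $s$ to $t$ consists of edges of $N$ and paths of $G-F$ between vertices of $U$. So it suffices to add $N$ to the computed relation on $U$ and search from $s$. ∎

## 7 Conclusion

Near-linear space suffices to answer reachability queries in a planar digraph under any number of failures, in time polynomial in that number and in $\log n$. One mark per segment of the pseudoseparator describes the state of the search. The dual graph then ensures that the number of rounds is at most the number of segments.

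We have not tried to reduce the logarithmic factors. Our query time improves on $\tilde O(\sqrt{fn})$ for $f$ up to about $n^{1/5}$, and we do not know whether $\tilde O(f)$ is possible. With the present dependence on $f$, periodic rebuilding does not improve the known fully dynamic algorithms. The oracle is also not a labeling scheme, because $\mathsf{Cross}$ reads information that is not attached to any terminal. Finally, $\mathsf{Back}$ relies on planar duality and says nothing about the length of the detour that it finds. A different argument would be needed for approximate distances or for digraphs of higher genus.
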